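\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\sH{{\mathfrak H}}
\def\dR{{\mathbb R}}
\def\dZ{{\mathbb Z}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to Ando's uniqueness theorem]
{Lebesgue type decompositions in ordered vector spaces and a converse to Ando's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an ordered locally convex space with weakly compact order intervals, every positive element $b$ splits into a part which is almost dominated by a given element $a$ and a part which is singular to $a$. For Hilbert space operators Ando proved that this splitting is unique as soon as its first part is dominated by $a$. It is shown that, conversely, this uniqueness property forces the operator setting: outside the summands of type $I_2$, every principal order ideal is a JBW-algebra. No product, inner product, symmetry, spectral theorem, or extreme ray is presupposed. As a consequence, preduals of JBW-algebras are characterized among base norm spaces, again apart from type $I_2$. In particular, a compact convex set without split faces of type $I_2$ is the normal state space of a JBW-algebra precisely when any two of its disjoint faces are independent.
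\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The subject of this paper is the question which ordered vector spaces carry a theory of Lebesgue decompositions like the one for measures and for Hilbert space operators. It turns out that a single uniqueness statement, common to these two theories, already produces a Jordan algebra structure.

The notions involved can be expressed in terms of order alone. A finite positive measure $\lambda$ is absolutely continuous with respect to a finite positive measure $\mu$ exactly when it is the limit of an increasing sequence of measures, each bounded by a multiple of $\mu$. The two measures are mutually singular exactly when zero is their only positive common minorant. Now let $X$ be an ordered locally convex space with weakly compact order intervals and let $a,b\ge0$. Say that $b$ is \textit{dominated} by $a$ if $b\le ta$ for some $t>0$, that $b$ is \textit{almost dominated} by $a$ if it is the supremum of an increasing net of positive elements dominated by $a$, and that $b$ is \textit{singular} to $a$ if $[0,a]\cap[0,b]=\{0\}$. A \textit{Lebesgue type decomposition} of $b$ with respect to $a$ is a sum
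\begin{equation}\label{Leb}
 b=b_1+b_2
\end{equation}
of positive elements, where $b_1$ is almost dominated by $a$ and $b_2$ is singular to $a$. Such decompositions always exist, by exhaustion. The real issue is their uniqueness.

For nonnegative bounded operators Ando \cite{An} found that \eqref{Leb} is unique if and only if $b_1$ can be taken to be dominated by $a$. Hassi, Sebesty\'en, and de Snoo \cite[Theorems~6.1,~6.3]{HSS18} established the corresponding result for linear relations, and they proposed relations between Hilbert spaces as the common setting for decompositions of this kind. Related theories exist for forms \cite{Si,HSS09}, for positive functionals \cite{Ko}, and for completely positive maps \cite{GK,Ok}; each of them rests on an auxiliary Hilbert space. The ``only if'' part of Ando's theorem already fails for measures. Therefore $X$ will be said to satisfy \textit{Ando's criterion} when the ``if'' part holds: a decomposition \eqref{Leb} in which $b_1$ is dominated by $a$ is the only Lebesgue type decomposition of $b$ with respect to $a$.

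The main result, Theorem~\ref{main}, explains why Hilbert spaces keep appearing. Assume that $X$ has no summand of type $I_2$, a notion of rank two which is made precise in Definition~\ref{I2def}. Then \textit{$X$ satisfies Ando's criterion if and only if for every $e\ge0$ the order ideal}
\begin{equation}\label{ideal}
 X_e=\{\,x\in X:\,-te\le x\le te \text{ for some } t>0\,\}
\end{equation}
\textit{is a JBW-algebra with unit $e$.} Recall that a JBW-algebra is the direct sum of a weakly closed Jordan algebra of selfadjoint operators on a Hilbert space and an algebra of continuous functions with values in the Hermitian $3\times3$ octonion matrices; see \cite{AS,HOS}. The exclusion of rank two is unavoidable, as it is in Gleason's theorem, since every strictly convex cone satisfies the criterion. Among indecomposable spaces these cones are the only exceptions; see Corollary~\ref{irred}.

If the norm of $X$ is additive on the cone, as it is for measures, the local algebras fit together and $X$ is the predual of a JBW-algebra; see Theorem~\ref{kakutani}. This is a noncommutative counterpart of Kakutani's representation of abstract $L$-spaces \cite{Ka}, with Ando's criterion in the place of the lattice axiom. For compact convex sets it gives a characterization of Jordan state spaces by one affine condition on pairs of faces; see Corollary~\ref{convex}.

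The description of Jordan operator algebras in terms of order and convexity has a long history. Connes \cite{Co} and Bellissard and Iochum \cite{BI} start from a selfdual, facially homogeneous cone in a Hilbert space. Alfsen and Shultz \cite{AS78} require a spectral theory and conditions on pure states, and Iochum and Shultz \cite{IS} require a spectral theory and ellipticity. Barnum and Hilgert \cite{BH} combine spectrality with a transitive symmetry group in finite dimensions. Roelands and Tiersma \cite{RT} characterize all unital JB-algebras by the existence of a gauge-reversing bijection of the open cone. Thus each of these results postulates maps, namely projections, automorphisms, or an inversion. In the present situation all such maps have to be constructed. The construction uses the projective geometry of faces, which in finite dimensions was used by Labardini-Fragoso, Neumann-Coto, and Takane \cite{LNT} for a topological description of convex bodies with modular face lattices. The last step borrows the notion of ellipticity and a commutator argument from \cite{IS}, but it has to be carried out without a spectral theorem.

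The paper is organized as follows. Section~\ref{sec2} contains a reformulation of Ando's criterion and the basic facts on shorted elements. Triads, which play the role of three collinear points, are introduced in Section~\ref{sec3}. In Section~\ref{sec4} the perspectivities of a triad are shown to be linear whenever a third dimension is available, and in Section~\ref{sec5} this leads to quadratic families of positive elements. Section~\ref{sec6} contains the construction of a Jordan product. The triads which admit no third dimension are treated in Section~\ref{sec7}. The main theorem is proved in Section~\ref{sec8}, and Section~\ref{sec9} is devoted to base norm spaces and compact convex sets.

\section{Preliminaries}\label{sec2}

This section fixes the setting and collects the first consequences of Ando's criterion.

\subsection{Ordered spaces with compact intervals}
Throughout, $X$ is a real Hausdorff locally convex space, ordered by a closed convex cone $X^+$ with $X=X^+-X^+$, such that all intervals $[0,b]$ are weakly compact. After passing to the weak topology they may be assumed to be compact. Examples are the selfadjoint operators with the weak operator topology, the differences of nonnegative forms or of finite measures with pointwise convergence, and the dual of an order unit space with the weak$^*$ topology. Order bounded increasing nets in $X$ converge to their suprema.

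For $a,b\ge0$ write $b\prec a$ if $b$ is dominated by $a$, $a\sim b$ if $a\prec b\prec a$, $b\ll a$ if $b$ is almost dominated by $a$, and $a\perp b$ if $a$ and $b$ are singular. These four symbols are used for positive elements only. The following \textit{exhaustion principle} is obtained by transfinite induction: if $\mathcal S\subset X^+$, then each $b\ge0$ can be written as $b=c+r$, where $c$ is the supremum of the finite sums of a family in $\mathcal S$ and $r\ge0$ majorizes no nonzero element of $\mathcal S$.

A \textit{dual order unit space} is an order unit space $A$, with unit $e$, which is the dual of a Banach space $V$ and whose cone is weak$^*$ closed. The elements of $V$ are called normal functionals. The normal states determine the order of $A$, and by a theorem of Ellis \cite{El}
\begin{equation}\label{ellis}
 \|f\|=\inf\{\,f_1(e)+f_2(e):\,f=f_1-f_2,\ f_1,f_2\in V^+\,\},\quad f\in V.
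\end{equation}
The ideal $X_e$ in \eqref{ideal}, with its order unit norm $\|\cdot\|_e$, has the compact unit ball $[-e,e]$. By the Dixmier--Ng theorem \cite{Ng} and the Kre\u{\i}n--\v{S}mulian theorem it is a dual order unit space.

\begin{lemma}\label{BP}
Let $A$ be a dual order unit space and let $c\in A^+$ and $\omega\in V^+$ satisfy $\omega(c)\le\varepsilon^2$, $\varepsilon>0$. Then there are $c'\in A^+$ and $\omega'\in V^+$ with
\[
 \omega'(c')=0,\quad \|c-c'\|\le\varepsilon,\quad \|\omega-\omega'\|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
The element $-c$ is an $\varepsilon^2$-subgradient at $\omega$ of the indicator function of $V^+$. By the Br{\o}ndsted--Rockafellar theorem \cite{BR} there is a subgradient $-c'$ at a point $\omega'\in V^+$ within the stated distances. This means that $c'\ge0$ and $\omega'(c')=0$.
\end{proof}

\subsection{Ando's criterion}
Exhaustion with $\mathcal S=X_a^+$ shows that decompositions \eqref{Leb} exist. Their uniqueness is governed by an elementary condition.

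\begin{lemma}\label{Ulemma}
The space $X$ satisfies Ando's criterion if and only if
\begin{equation}\label{U}
 p\perp q,\quad x\in X_p,\quad x\le q\quad\Rightarrow\quad x\le0.
\end{equation}
\end{lemma}

\begin{proof}
($\Rightarrow$) Choose $t>0$ with $x+tp\ge0$ and let $q-x=c_1+c_2$ be a Lebesgue type decomposition with respect to $p$. Then both sides of
\[
 tp+q=(x+tp+c_1)+c_2
\]
are Lebesgue type decompositions. Hence $x+c_1=0$.

($\Leftarrow$) Let $b_1+b_2=b_1'+b_2'$ be Lebesgue type decompositions with respect to $a$, where $b_1\prec a$. If $c\le b_1'$ and $c\prec a$, then $c-b_1\le b_2$, so that $c\le b_1$. Thus $b_1'\le b_1$. The difference $b_1-b_1'$ is dominated by $a$ and majorized by $b_2'$, so it is zero.
\end{proof}

From now on, up to the end of Section~\ref{sec7}, it is assumed that \eqref{U} holds. Then $p\perp q$ implies $X_p\cap X_q=\{0\}$. An application of \eqref{U} to $c-th$ gives the cancellation rule
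\begin{equation}\label{cancel}
 c+h\perp r,\quad c\prec h+r\quad\Rightarrow\quad c\prec h.
\end{equation}
In particular, $p\perp q$ and $p+q\perp r$ together imply $p\perp q+r$. Call $p_1,\dots,p_n$ \textit{independent} if each $p_j$ is singular to the sum of its predecessors. By the last observation this notion does not depend on the ordering, and sums over disjoint sets of indices are mutually singular.

\begin{lemma}\label{support}
Let $\omega$ be a positive normal functional on $X_e$. Then there exists $q\in[0,e]$ with $\omega(q)=0$ and $q\perp e-q$, such that $c\le q$ for all $c\in[0,e]$ with $\omega(c)=0$.
\end{lemma}

\begin{proof}
By exhaustion $e=q+r$, where $\omega(q)=0$ and $r$ majorizes no nonzero positive element of $\ker\omega$. For $c$ as stated one has $q+c\perp r$ and $c-q\le r$. Hence $c\le q$.
\end{proof}

\subsection{Complements and shorted elements}
If $p\perp q$ and $p+q\sim e$, then $p$ is said to be \textit{complemented in} $e$, and $q$ is called a complement of $p$. By independence, being complemented is a transitive relation. The next lemma provides an analog of the shorted operator of Kre\u{\i}n \cite{Kr}.

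\begin{lemma}\label{short}
Let $p$ be complemented in $e$ and let $c\prec e$. Then the set $\{x\in X_p:\,x\le c\}$ has a largest element $S_pc\ge0$. It is the only $x\in X_p$ for which $c-x$ is positive and singular to $p$.
\end{lemma}

\begin{proof}
Let $q$ be a complement of $p$ and let $c\le t(p+q)$. By \eqref{U} every $x\in X_p$ with $x\le c$ satisfies $x\le tp$. Hence in a Lebesgue type decomposition of $c$ with respect to $p$ the first summand belongs to $X_p$. Again by \eqref{U}, any $x\in X_p$ with $0\le c-x\perp p$ is the largest element of the given set.
\end{proof}

The map $S_p$ depends only on $X_p$. It is monotone, positively homogeneous, and superadditive, and $S_p(c+h)=S_pc+h$ for $h\prec p$. Consequently,
\begin{equation}\label{mod}
 d\prec p,\quad h\prec p,\quad d\prec c+h\quad\Rightarrow\quad d\prec S_pc+h.
\end{equation}
Note also that $S_pc$ is complemented in $c$. In particular, if $p\prec c\prec e$, then $S_pc\sim p$ and $p$ is complemented in $c$.

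The following lemma replaces the choice of a spectral subspace on which an operator is bounded from below.

\begin{lemma}\label{cut}
Let $h$ be complemented in $e$, and let $0\ne a\prec e$ with $a\perp h$. Then there is a nonzero $a_0\in[0,a]$ such that $a_0+h$ is complemented in $e$.
\end{lemma}

\begin{proof}
First let $h=0$ and assume that $\|a\|_e=1$. There is a normal state $\omega$ on $X_e$ with $\omega(e-a)\le1/4$. Lemma~\ref{BP} gives $c'\ge0$ and a positive normal functional $\omega'\ne0$ with $\omega'(c')=0$ and $a+c'\ge e/2$. Let $q$ correspond to $\omega'$ as in Lemma~\ref{support}. Then $c'\prec q$, so that $a+q\sim e$. The element $a_0=a-S_qa$ satisfies $a_0\perp q$ and $a_0+q\sim e$. It is nonzero, since $\omega'(q)=0<\omega'(e)$.

In general let $w$ be a complement of $h$. By \eqref{cancel} the element $a+h$ is not singular to $w$. The first case gives a nonzero $w_0\le S_w(a+h)$ which is complemented in $w$. Then $g=w_0+h$ is complemented in $e$. Put $a_0=S_ga$. By \eqref{mod} one has $w_0\prec a_0+h$, so that $a_0\ne0$ and $a_0+h\sim g$.
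\end{proof}

\section{Triads}\label{sec3}

The configurations in this section are modeled on the two coordinate subspaces of $\sH\times\sH$ together with the graph of a boundedly invertible bounded operator.

\begin{definition}
A \textit{triad} is a triple $(x,y,z)$ of nonzero, pairwise singular, positive elements with $x+y\sim x+z\sim y+z$. A \textit{subtriad} of it is a triad $(x_0,y_0,z_0)$ whose members are complemented in $x$, $y$, and $z$, respectively.
\end{definition}

\begin{lemma}\label{triads}
The following statements hold:
\begin{enumerate}[\rm (i)]
\item Every nonzero element which is complemented in a member of a triad is the corresponding member of a subtriad.
\item If $(x,y,z)$ is a triad and $x+y\prec e$, then there is a subtriad $(x_0,y_0,z_0)$ for which $x_0+y_0$ is complemented in $e$.
\item If $p,q,k$ are pairwise singular and $0\ne k\prec p+q$, then there is a triad $(x,y,z)$ such that $x$ is complemented in $p$, $y$ is complemented in $q$, and $z\le k$.
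\end{enumerate}
\end{lemma}

\begin{proof}
The proof rests on one construction. Let $p,q,z$ be pairwise singular, let $0\ne z\prec p+q$, and assume that $z+p$ and $z+q$ are complemented in $p+q$. Put
\[
 x=S_{z+q}\,p,\quad y=S_{z+p}\,q.
\]
Two applications of \eqref{mod} turn $z\prec p+q$ first into $z\prec x+q$ and then into $z\prec x+y$. Likewise $x\prec z+q$ gives $x\prec z+y$, and by symmetry $y\prec z+x$. Hence $(x,y,z)$ is a triad, with $x$ complemented in $p$ and $y$ complemented in $q$.

(i) If $(x,y,z)$ is a triad and $z_0\neq0$ is complemented in $z$, then $z_0+x$ and $z_0+y$ are complemented in $x+y$, and the construction applies.

(ii) By Lemma~\ref{cut} and (i) there is a subtriad $(x_1,y_1,z_1)$ with $x_1$ complemented in $e$. By Lemma~\ref{cut} there is a nonzero $y_0\le y_1$ with $x_1+y_0$ complemented in $e$. Then $y_0$ is complemented in $e$, hence in $y_1$, so it belongs to a subtriad $(x_0,y_0,z_0)$ of $(x_1,y_1,z_1)$. The sum $x_0+y_0$ is complemented in $x_1+y_0$, hence in $e$.

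(iii) By Lemma~\ref{cut} there are nonzero elements $z\le k_1\le k$ such that $k_1+q$ and $z+p$ are complemented in $p+q$. Then $z$ is complemented in $k_1$, so that $z+q$ is complemented in $k_1+q$, hence in $p+q$. Now apply the construction.
\end{proof}

Two triads $(g,x,x')$ and $(g,y,y')$ are called \textit{transversal} at $g$ if $y\perp g+x$, that is, if $g,x,y$ are independent. In this case $y$ and $y'$ are singular to $g+x$, while $x$ and $x'$ are singular to $g+y$. Hence any two members of one triad, together with a member other than $g$ of the other triad, are independent, and their sum is equivalent to $g+x+y$. The next lemma is a form of the Veblen--Young axiom of projective geometry.

\begin{lemma}\label{pasch}
Let $(g,x,x')$ and $(g,y,y')$ be transversal triads. Then there exists $h$ such that $(h,x,y')$ and $(h,x',y)$ are triads. Any two of these four triads are transversal at their common member.
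\end{lemma}

\begin{proof}
The elements $l=x+y'$ and $l'=x'+y$ are complements of $g$ in $e=g+x+y$. Put $h=S_l\,l'$, so that $h\sim S_{l'}\,l$. Since $l'$ is singular to $x$ and to $y'$, so is $h$. Moreover, $l'+x\sim e\sim l'+y'$, and \eqref{mod} gives $y'\prec h+x$ and $x\prec h+y'$. Thus $(h,x,y')$ is a triad, and by symmetry so is $(h,x',y)$. The transversality statements follow from the independence noted before the lemma.
\end{proof}

\begin{definition}
A triad is \textit{extendable} if some triad is transversal to it at one of its members.
\end{definition}

By Lemma~\ref{pasch} an extendable triad has a transversal triad at each of its members. By Lemma~\ref{triads}~(i), applied to the transversal triad, its subtriads are extendable.

\section{Perspectivities}\label{sec4}

In this section the first linear maps are constructed. Let $l$ and $l'$ be two complements of $g$ in $e$. The \textit{perspectivity} from $l$ to $l'$ with center $g$ is defined by
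\begin{equation}\label{persp}
 \pi_{ll'}\,a=\sup_{t>0}S_{l'}(a+tg),\quad a\in X_l^+.
\end{equation}
If $a\le s(l'+g)$, then all terms are majorized by $sl'$, so the supremum exists in $X_{l'}^+$. The map $\pi_{ll'}$ is monotone, positively homogeneous, and superadditive, and it depends only on $X_l$, $X_{l'}$, and $X_g$. For two members of a triad the center is understood to be the third member.

\begin{lemma}\label{exchange}
There is a constant $\mu>0$ with the following property. Let $a\in X_l^+$, $k\in X_{l'}^+$, $t>0$, and assume that $w=a+tg-k\ge0$. Then $w\perp l'$ implies $w\perp l$. The converse holds when $t>\mu\|a\|_l$.
\end{lemma}

\begin{proof}
Let $w\perp l'$ and write $w=c+w_0$ with $c=S_lw$. Then $c\le a$ by \eqref{U}, so that $w_0+k\ge tg$ and $c\prec e\prec w_0+l'$. By \eqref{cancel} one has $c\prec w_0$. Since $w_0\perp l$, this gives $c=0$.

For the converse choose $\nu$ with $l\le\nu(l'+g)$ and $l'\le\nu(l+g)$, and put $\mu=\nu^2$. Let $w\perp l$ and write $w=d+w_0$ with $d=S_{l'}w$. By \eqref{U},
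\[
 k+d\le\nu\|a\|_l\,l'\le\mu\|a\|_l\,(l+g),
\]
so that $w_0+\mu\|a\|_l\,l\ge(t-\mu\|a\|_l)g$. Thus $d\prec e\prec w_0+l$, and $d=0$ follows as before.
\end{proof}

\begin{corollary}\label{faithful}
Let $a\in X_l^+$. Then $\pi_{ll'}\,a=0$ only if $a=0$, and $\pi_{l'l}\,\pi_{ll'}\,a\le a$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{exchange} with $k=0$. For the second one it is shown first that
\begin{equation}\label{normal}
 0\le a_n\uparrow a,\quad t>\mu\|a\|_l\quad\Rightarrow\quad S_{l'}(a_n+tg)\uparrow S_{l'}(a+tg).
\end{equation}
Let $k$ be the supremum of $k_n=S_{l'}(a_n+tg)$ and put $w=a+tg-k\ge0$. By Lemma~\ref{exchange} the element $w_n=a_n+tg-k_n$ is singular to $l$. If $c\le w$ and $c\prec l$, then $a_n-a+c\le w_n$. Hence $a_n+c\le a$ by \eqref{U}, and $c=0$. Thus $w\perp l$, and Lemma~\ref{exchange} gives $w\perp l'$. This proves \eqref{normal}.

The elements $b_n=S_{l'}(a+ng)$ increase to $\pi_{ll'}\,a$ and satisfy $S_l(b_n+tg)\le a$. By \eqref{normal}, with $l$ and $l'$ interchanged, $S_l(\pi_{ll'}\,a+tg)\le a$ for all large $t$.
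\end{proof}

Strict inequality in Corollary~\ref{faithful} corresponds to a corner of the cone. A third dimension rules out such corners.

\begin{proposition}\label{linear}
Let $(g,x,x')$ be an extendable triad. Then $\pi_{xx'}$ extends to a linear order isomorphism of $X_x$ onto $X_{x'}$, with inverse $\pi_{x'x}$. The perspectivities of a subtriad are restrictions of those of the triad.
\end{proposition}

\begin{proof}
Choose $y,y',h$ as in Lemma~\ref{pasch} and put $l'=x'+y$. Thus $\pi_{xh}$ has center $y'$ and $\pi_{x'h}$ has center $y$. After scaling one may assume that $y'\le g+y$. Let $a\in X_x^+$. The element $S_{l'}(a+tg)$ is dominated by $x'+g$ and by $x'+y$, hence by $x'$, in view of \eqref{cancel}. So it is majorized by $\pi_{xx'}a$. Since $h\prec l'$,
\[
 S_h(a+ty')\le S_hS_{l'}(a+tg+ty)\le S_h(\pi_{xx'}a+ty).
\]
Therefore $\pi_{xh}\le\pi_{x'h}\pi_{xx'}$ and, by symmetry, $\pi_{x'h}\le\pi_{xh}\pi_{x'x}$. For $b=\pi_{x'x}\pi_{xx'}a\le a$ it follows that
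\[
 \pi_{xh}b\ge\pi_{xh}a\ge\pi_{xh}b+\pi_{xh}(a-b),
\]
and Corollary~\ref{faithful} gives $b=a$. By symmetry $\pi_{xx'}$ and $\pi_{x'x}$ are mutually inverse. As both are monotone and superadditive, they are additive, and they extend linearly.

Let $(g_0,x_0,x_0')$ be a subtriad, let $g_1$ be a complement of $g_0$ in $g$, and let $a\prec x_0$. Put $d=S_{x'}(a+tg_0+tg_1)$. Since $d-a-tg_0\in X_{x'+g_0}$ and $g_1\perp x'+g_0$, one has $d\le a+tg_0$ by \eqref{U}. Then $d\prec x_0'+g_0$, and \eqref{cancel} gives $d\prec x_0'$. Hence $d=S_{x_0'}(a+tg_0)$, which proves the last statement.
\end{proof}

An \textit{isomorphism} from a triad $(x,y,z)$ to a triad $(x',y',z')$ is a linear order isomorphism of $X_x+X_y+X_z$ onto $X_{x'}+X_{y'}+X_{z'}$, both with the order inherited from $X$, which maps $X_x$, $X_y$, $X_z$ onto $X_{x'}$, $X_{y'}$, $X_{z'}$, respectively. It intertwines the maps $S_x$, $S_y$, $S_z$ with $S_{x'}$, $S_{y'}$, $S_{z'}$, and therefore it intertwines the perspectivities.

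\begin{theorem}\label{transport}
Let $(x,y,z)$ be an extendable triad and let $(x,\tilde y,\tilde z)$ be a triad with $x+\tilde y\sim x+y$. Then the second triad is extendable, and there is an isomorphism from $(x,y,z)$ to $(x,\tilde y,\tilde z)$ which is the identity on $X_x$.
\end{theorem}

\begin{proof}
A triad $(x,y',z')$ which is transversal to $(x,y,z)$ at $x$ is also transversal to $(x,\tilde y,\tilde z)$. So it suffices to find an isomorphism from $(x,y,z)$ to $(x,y',z')$ which is the identity on $X_x$. By Lemma~\ref{pasch} there are extendable triads $(g,y,y')$ and $(g,z,z')$, and $l=x+y$ and $l'=x+y'$ are complements of $g$ in $x+y+y'$. For $c_1\prec x$, $c_2\prec y$, $c_3\prec z$ put
\[
 c=c_1+c_2+c_3,\quad c'=c_1+\pi_{yy'}c_2+\pi_{zz'}c_3,
\]
where all perspectivities have center $g$. Superadditivity and Proposition~\ref{linear} give $\pi_{ll'}c\ge c'$ and $\pi_{l'l}c'\ge c$. By Corollary~\ref{faithful},
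\[
 c\ge\pi_{l'l}\pi_{ll'}c\ge c+\pi_{l'l}(\pi_{ll'}c-c'),
\]
and hence $\pi_{ll'}c=c'$. Likewise $\pi_{l'l}c'=c$. Thus $c\mapsto c'$ is a well-defined additive bijection which is monotone in both directions for the order of $X$. Its linear extension is the required isomorphism.
\end{proof}

\section{Quadratic families of positive elements}\label{sec5}

The isomorphisms in Theorem~\ref{transport} will now be used to find copies of the positive semidefinite real $2\times2$ matrices inside $X^+$. An extendable triad $(a,b,k)$ is called \textit{balanced} if
\[
 \pi_{ab}\,a=b,\quad \pi_{bk}\,b=k,\quad \pi_{ka}\,k=a.
\]

\begin{lemma}\label{balanced}
Every extendable triad has a balanced subtriad $(a,b,k)$ for which $(a,b,w)$ is a triad, where $w=a+b-S_k(a+b)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $(x,y,z)$ be extendable and put $T=\pi_{zx}\pi_{yz}\pi_{xy}$. An isomorphism from $(x,y,z)$ to $(x,z,y)$ which is the identity on $X_x$ intertwines $T$ with $T^{-1}$. Hence $T^2=I$, and $a=x+Tx\sim x$ is fixed by $T$. With $b=\pi_{xy}a$ and $k=\pi_{xz}a$ one obtains a balanced subtriad $(a,b,k)$.

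\textit{Step 2.} Let $(a,b,k)$ be balanced and let $b=b_0+b_1$ with nonzero $b_0\perp b_1$. Put $a_i=\pi_{ba}b_i$ and $k_i=\pi_{bk}b_i$. Then $a_0\perp a_1$ and $k_0\perp k_1$. By Lemma~\ref{triads}~(i) and Proposition~\ref{linear} the triples $(a_i,b_i,k_i)$ are subtriads. They are balanced, because
\[
 \pi_{ak}a_0-k_0=k_1-\pi_{ak}a_1\in X_{k_0}\cap X_{k_1}=\{0\}.
\]
The elements $w_i=a_i+b_i-S_{k_i}(a_i+b_i)$ satisfy $w\le w_0+w_1$. Since $a_0+b_0\perp a_1+b_1$, it follows from \eqref{cancel} that
\begin{equation}\label{inherit}
 b_0\prec w+a\ \Rightarrow\ b_0\prec w_0+a_0,\qquad
 a_0\prec w+b\ \Rightarrow\ a_0\prec w_0+b_0.
\end{equation}
The same holds when one starts from a decomposition of $a$.

\textit{Step 3.} The element $w$ is nonzero, and by Lemma~\ref{exchange} it is singular to $a$ and to $b$. By \eqref{cancel} one has $S_b(w+a)\ne0$, and Lemma~\ref{cut} gives a nonzero $d\le S_b(w+a)$ which is complemented in $b$. Put $b_0=S_db$. If $b_0\ne b$, pass to the subtriad $(a_0,b_0,k_0)$ of Step~2. By \eqref{inherit} it may thus be assumed that $b\prec w+a$. Repeating this with $a$ and $b$ interchanged yields $a\prec w+b$, while $b\prec w+a$ persists by \eqref{inherit}. Then $(a,b,w)$ is a triad.
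\end{proof}

\begin{lemma}\label{additive}
Let $(a,b,m)$ and $(a,b,w)$ be extendable triads with $a+b=m+w$. Then $\pi_{ma}\,m+\pi_{wa}\,w=a$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from the superadditivity of $S_a$. Put $a_t=S_a(w+tb)$, so that $a_t\le\pi_{wa}w\le a$. The positive element
\[
 w+tb-a_t=(a-a_t)+(t+1)b-m
\]
is singular to $a$. By Lemma~\ref{exchange} it is singular to $m$ for large $t$, which means that $S_m(a-a_t+(t+1)b)=m$. Hence $\pi_{am}(a-\pi_{wa}w)\le m$. Now apply $\pi_{ma}$.
\end{proof}

\begin{theorem}\label{conic}
Every extendable triad has a subtriad $(a,b,k)$ such that
\begin{equation}\label{Q}
 Q(\xi,\eta):=\xi^2a+\eta^2b+\xi\eta\,(k-a-b)\ge0,\quad \xi,\eta\in\dR.
\end{equation}
\end{theorem}

\begin{proof}
Take $(a,b,k)$ and $w$ from Lemma~\ref{balanced} and put $m=S_k(a+b)\sim k$, so that $a+b=m+w$ and $m\perp w$. By Theorem~\ref{transport} there are isomorphisms $R$ and $R'$ from $(a,b,k)$ to $(a,b,w)$ such that $R$ is the identity on $X_a$ and $R'$ is the identity on $X_b$.

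\textit{Step 1.} Lemma~\ref{additive} shows that
\[
 \pi_{wa}w=\pi_{ka}(k-m),\quad f:=\pi_{wb}w=\pi_{kb}(k-m).
\]
As $R$ intertwines the perspectivities, the first identity gives $R(k-m)=w$, and then the second one gives $Rf=f$. Note that $f\sim b$.

\textit{Step 2.} It is claimed that $Rb=b$. By means of the perspectivities of $(a,b,k)$ define a monotone and positively homogeneous map on $X_b^+$ by
\[
 \Delta y=\pi_{kb}\,S_k(\pi_{ba}y+y).
\]
Then $b-\Delta b=f$. Both $R$ and $R'$ intertwine $\Delta$ with the corresponding map for $(a,b,w)$. Since $R'$ is the identity on $X_b$, these two maps coincide, so $R$ commutes with $\Delta$. Hence $\tilde b=Rb\sim b$ also satisfies $\tilde b-\Delta\tilde b=f$. Let $M$ be the least number with $\tilde b\le Mb$. Then
\[
 Mb-\tilde b=(M-1)f+M\Delta b-\Delta\tilde b\ge(M-1)f.
\]
Since $f\sim b$, the minimality of $M$ forces $M\le1$. Thus $\tilde b\le b$, and in the same way $b\le\tilde b$.

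\textit{Step 3.} Now $Rm=S_w(a+b)=w=R(k-m)$. Hence $k=2m$ and $Rk=2a+2b-k$. This means that
\[
 R\,Q(\xi,\eta)=Q(\xi,-\eta).
\]
Theorem~\ref{transport} also gives an isomorphism from $(a,b,k)$ to $(b,a,k)$ which is the identity on $X_k$, and one to $(a,k,b)$ which is the identity on $X_a$. Because the triad is balanced, the former interchanges $a$ and $b$, and the latter interchanges $b$ and $k$. They map $Q(\xi,\eta)$ to $Q(\eta,\xi)$ and to $Q(\eta-\xi,\eta)$, respectively. These three substitutions generate ${\rm GL}(2,\dZ)$, so the set where $Q\ge0$ is invariant under this group. It contains $(1,0)$, hence all pairs of coprime integers. By homogeneity and continuity it is all of $\dR^2$.
\end{proof}

\section{Elliptic elements and the Jordan product}\label{sec6}

This section contains a sufficient condition for a dual order unit space $A$, with unit $e$, to be a JBW-algebra. It is independent of Ando's criterion. The following definition is adapted from \cite{IS}.

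\begin{definition}
An element $p\in[0,e]$ is \textit{elliptic} if there are positive linear projections $P$ and $P'$ on $A$ with $PP'=P'P=0$, $Pe=p$, and $P'e=e-p$, such that the maps
\begin{equation}\label{Dt}
 D_t=P+t(I-P-P')+t^2P',\quad t\in\dR,
\end{equation}
are positive.
\end{definition}

Clearly $e$ is elliptic, and if $p$ is elliptic, then so is $e-p$.

\begin{lemma}\label{elliptic}
The maps $P=P_p$ and $P'=P_{e-p}$ are determined by $p$, and they are weak$^*$ continuous. If $p\le r$ are elliptic, then $P_pP_r=P_p$.
\end{lemma}

\begin{proof}
If $c\prec p$, then $P'c=0$, and $D_tc\ge0$ for all $t$ forces $Pc=c$. Similarly, a positive functional $\omega$ with $\omega(e-p)=0$ satisfies $\omega=\omega P$. If $p\le r$, then $\omega P_p$ annihilates $e-r$ for every state $\omega$, so that $P_p=P_pP_r$. For two choices $P$ and $\tilde P$ belonging to the same $p$ these facts give $P=P\tilde P=\tilde P$.

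Let $c_\alpha\to c$ in $[0,e]$, and assume that $Pc_\alpha\to f\in[0,p]$ and $P'c_\alpha\to g\in[0,e-p]$ in the weak$^*$ topology. Then $(1-t)f+tc+(t^2-t)g\ge0$. Applying $P$ gives $f+t(Pc-f)\ge0$ for all $t$, so that $f=Pc$. By compactness $P$ is weak$^*$ continuous on $[0,e]$, hence on $A$.
\end{proof}

\begin{theorem}\label{jordan}
Assume that for all $c\in[0,e]$ and all positive normal $\omega$ with $\omega(c)=0$ there is an elliptic element $q\ge c$ with $\omega(q)=0$. Then $A$ is a JBW-algebra with unit $e$ and with the given order.
\end{theorem}

\begin{proof}
\textit{Step 1.} The convex hull of the elliptic elements is weak$^*$ dense in $[0,e]$. To see this, let a normal functional $f$ attain its maximum $\mu$ on $[0,e]$ at $c$, and let $\varepsilon>0$. Since $\|f\|=2\mu-f(e)$, the formula \eqref{ellis} gives $f=f_1-f_2$ with positive normal $f_1,f_2$ and $f_1(e)\le\mu+\varepsilon^2$. Then $f_2(c)\le\varepsilon^2$. Apply Lemma~\ref{BP} to $c$ and $f_2$, and the hypothesis to $c'/(1+\varepsilon)$ and $\omega'$. This gives an elliptic $q\ge c-2\varepsilon e$ with $f_2(q)\le\varepsilon$. Hence $f(q)\ge\mu-2\varepsilon(\mu+\varepsilon^2)-\varepsilon$, and the Hahn--Banach theorem applies.

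\textit{Step 2.} Let $r\ne0$ be elliptic, let $y\in A$, and let $\lambda$ be the least number with $P_ry\le\lambda r$. Then for each $\varepsilon\in(0,1)$ there is an elliptic $p$ with
\begin{equation}\label{eigen}
 0\ne p\le r,\quad -\varepsilon p\le P_py-\lambda p\le\varepsilon p.
\end{equation}
Indeed, $\ran P_r$ is a dual order unit space with unit $r$, in which $c=\lambda r-P_ry\ge0$ is not an order unit. Lemma~\ref{BP} gives $c'\ge0$ in this space with $\|c-c'\|\le\varepsilon$, which is annihilated by a positive normal functional $\omega'\ne0$. Apply the hypothesis to $\omega'P_r$ and $\theta c'+e-r$, with a small $\theta>0$, and put $p=e-q$. Then $0\ne p\le r$ and $P_pc'=0$, while $P_pc=\lambda p-P_py$. This proves \eqref{eigen}.

\textit{Step 3.} This step follows the method of Iochum and Shultz \cite{IS}; see also \cite[Chapter~9]{AS}. Let $\mathfrak g$ consist of the weak$^*$ continuous operators $\delta$ for which $\exp(t\delta)$ is positive for all real $t$. By the Lie product and commutator formulas $\mathfrak g$ is a Lie algebra. Expanding the positive operators $P\exp(t\delta)P'$ and $P'\exp(t\delta)P$ at $t=0$ gives
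\begin{equation}\label{deriv}
 P\delta P'=P'\delta P=0,\quad P\delta^2P'\ge0,\quad \delta\in\mathfrak g.
\end{equation}
For elliptic $p$ put $s_p=2p-e$ and $d_p=P-P'$. Then $d_pe=s_p$ and $\|d_p\|\le1$. Moreover $d_p\in\mathfrak g$, since $\exp(td_p)=\exp(t)D_{\exp(-t)}$. For a second elliptic element $r$ let $v=[d_p,d_r]e$. By \eqref{deriv},
\[
 Pv=2Pd_r(e-p)=0,\quad P'v=-2P'd_rp=0.
\]
Hence $d_pv=0$, and by symmetry $d_rv=0$. Therefore $e+tv=\exp(t[d_p,d_r])e\ge0$ for all $t$, and $v=0$. In other words, $d_ps_r=d_rs_p$.

Let $B$ be the linear span of the elements $s_p$. For $x=\sum\lambda_is_{p_i}$ put $L_x=\sum\lambda_id_{p_i}\in\mathfrak g$. Then $L_xs_r=d_rx$. By Step~1 the convex hull of the elements $s_r$ is weak$^*$ dense in the unit ball of $A$. Hence $L_x$ depends only on $x$, and $\|L_x\|\le\|x\|$. Furthermore, $L_e=I$ and $L_xy=L_yx$ for $x,y\in B$.

\textit{Step 4.} For $x\in B$ the element $x^2=L_xx$ is positive. Otherwise Step~2, applied to $-x^2$ and $e$, gives an elliptic $r\ne0$ and $\eta>0$ with $P_rx^2\le-\eta r$. Apply Step~2 again, to $x$ and $r$, and put $y=x-\lambda e$ and $P=P_p$. Then $|\lambda|\le\|x\|$ and $-\varepsilon p\le Py\le\varepsilon p$, so that
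\[
 Py^2=Px^2-2\lambda Py-\lambda^2p\le(2\varepsilon\|x\|-\eta)\,p.
\]
On the other hand, $L_ys_p=d_py$ can be written as $y=2L_y(e-p)+Py-P'y$. Together with \eqref{deriv} this gives
\[
 Py^2=2PL_y^2(e-p)+PL_yPy\ge-2\varepsilon\|x\|\,p.
\]
For small $\varepsilon$ these inequalities are incompatible.

\textit{Step 5.} For a normal state $\omega$ the form $(x,y)=\omega(L_xy)$ on $B$ is symmetric and nonnegative, with $(x,x)\le\|x\|^2$. Let $\sH_\omega$ be the associated real Hilbert space. Every $y\in A$ is the weak$^*$ limit of a net $y_\alpha\in B$ with $\|y_\alpha\|\le\|y\|$. This net converges weakly in $\sH_\omega$ to a vector $\iota y$, determined by $(x,\iota y)=\omega(L_xy)$, $x\in B$. The map $\iota$ is a linear contraction which is weak$^*$-to-weak continuous on bounded sets. For $z\in A$ one has $\omega(L_{y_\alpha}z)\to(\iota y,\iota z)$. Hence the bounded net $L_{y_\alpha}z$ has a weak$^*$ limit $yz=L_yz$, and
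\[
 \omega(yz)=(\iota y,\iota z)
\]
for all $\omega$. This product on $A$ extends the previous one. It is bilinear, commutative, and separately weak$^*$ continuous on bounded sets, and it satisfies $y^2\ge0$ and $\|yz\|\le\|y\|\|z\|$.

A unital order automorphism which is a weak$^*$ homeomorphism permutes the elliptic elements. By Lemma~\ref{elliptic} it preserves the product. This applies to $D_{-1}$ and to $\exp(t[L_x,L_y])$, $x,y\in B$. Hence $[L_x,L_y]$ is a derivation. By separate continuity this remains true for all $x,y\in A$, and so does the identity $PL_yP'=P'L_yP=0$.

\textit{Step 6.} The Jordan identity is equivalent to the vanishing of
\[
 J(x,y,z)=[L_x,L_{yz}]+[L_y,L_{zx}]+[L_z,L_{xy}].
\]
It suffices to take $x=s=s_p$. Let $A_0=\ran P\oplus\ran P'$ and $A_1=\ker L_s$ be the eigenspaces of the automorphism $D_{-1}=2L_s^2-I$. For $y\in A_0$ the operator $L_y$ commutes with $P$ and $P'$, hence with $L_s$. In particular, $\ran P$ and $\ran P'$ are subalgebras which annihilate each other. It follows that $J(s,y,z)=0$ if $y$ and $z$ both lie in $A_1$, or both in $\ran P$, or both in $\ran P'$.

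Let $y\in A_0$ and $z\in A_1$. The derivation $\delta=[L_y,L_z]$ interchanges $A_0$ and $A_1$, so that $\delta=[L_s,[L_s,\delta]]$. Moreover, $[L_s,\delta]=-L_{\delta s}=L_{z(sy)}$. Thus
\begin{equation}\label{dagger}
 [L_y,L_z]=[L_s,L_{z(sy)}],\quad y\in A_0,\ z\in A_1.
\end{equation}
Replacing $y$ by $sy$ gives $J(s,y,z)=0$.

Finally, let $y\in\ran P$ and $z\in\ran P'$. Then $J(s,y,z)=-2[L_y,L_z]$, which vanishes on $A_0$. For $w\in A_1$ the identity \eqref{dagger} reads $[L_y,L_w]=[L_s,L_{wy}]$. Evaluation at $z$ gives $y(wz)=(wy)z$, so $[L_y,L_z]$ vanishes on $A_1$ as well.

Thus $A$ is a complete order unit space and a Jordan algebra with unit $e$, in which $-e\le y\le e$ implies $0\le y^2\le e$. Such a space is a JB-algebra with the given norm and order; see \cite[Theorem~1.11]{AS}. Being a dual space, it is a JBW-algebra.
\end{proof}

\section{Summands of type $I_2$}\label{sec7}

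It remains to understand the triads which are not covered by Theorem~\ref{conic}. A \textit{summand} of $X$ is the range of a linear projection $E$ on $X$ with $0\le E\le I$. The range and the kernel of such a projection contain the positive minorants of their elements, so any two of these projections commute. Hence $E_1+E_2-E_1E_2$ is again of this kind, and so is the pointwise supremum of an increasing net of them.

\begin{definition}\label{I2def}
A summand $Y$ of $X$ is of \textit{type $I_2$} if it contains a triad $(x,y,z)$ such that $X_x$, $X_y$, $X_z$ are vector lattices and every positive element of $Y$ is almost dominated by $x+y$.
\end{definition}

This imitates the usual definition for JBW-algebras, where the unit is the sum of two equivalent abelian projections.

\begin{proposition}\label{I2}
Let $(x,y,z)$ be a triad without extendable subtriads and put $u=x+y$. Then the elements which are almost dominated by $u$ form the positive cone of a summand of type $I_2$.
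\end{proposition}

\begin{proof}
Say that a pair $p\perp q$ \textit{splits} if $X_{p+q}^+=X_p^++X_q^+$. By Lemma~\ref{short} this is the case precisely when no nonzero $k\prec p+q$ is singular to both $p$ and $q$. So Lemma~\ref{triads}~(iii) applies to every pair which does not split.

\textit{Step 1.} Let $p\in[0,x]$ with $p\perp x-p$. If this pair does not split, there is a triad $(x_0,v,v')$ with $x_0$ complemented in $p$ and $v\prec x-p$. It is transversal to a subtriad $(x_0,y_0,z_0)$ of $(x,y,z)$, contrary to the assumption. Hence $p$ is elliptic in $X_x$, with $P+P'=I$. By Lemma~\ref{support} and Theorem~\ref{jordan} the space $X_x$ is a JBW-algebra all of whose projections are central. Thus it is associative, and it is a vector lattice. The same holds for $X_y$ and $X_z$.

\textit{Step 2.} Let $w\perp u$. The argument in Step~1 shows that the pairs $x\perp w$ and $y\perp w$ split. The pair $u\perp w$ splits as well. Indeed, let $k\prec u+w$ be singular to $u$ and to $w$. A positive common minorant of $k+y$ and $x+w$ is a sum of elements dominated by $k$ or $y$, each of which is a sum of elements dominated by $x$ or $w$. All of these vanish, so that $k+y\perp x+w$. Now \eqref{cancel} gives $k\prec y$, and $k=0$. This step applies to every subtriad of $(x,y,z)$.

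\textit{Step 3.} Let $u\prec e$. Let $E$ be the supremum of the projections onto those summands of $X_e$ which are contained in $X_u$. If $(I-E)u\ne0$, then $I-E$ maps $(x,y,z)$ to a subtriad. By Lemma~\ref{triads}~(ii) this has a subtriad $(x_0,y_0,z_0)$ with $u_0=x_0+y_0$ complemented in $e$. By Step~2 the ideal $X_{u_0}$ is a summand of $X_e$. Then $u_0\in\ran E\cap\ker E$, a contradiction. Hence $Eu=u$.

It follows that $c\in X_e^+$ belongs to $\ran E$ if and only if $c\ll u$, and to $\ker E$ if and only if $c\perp u$. These descriptions do not involve $e$. So the projections for different $e$ are compatible, and they define the required projection on $X$.
\end{proof}

\section{The converse to Ando's uniqueness theorem}\label{sec8}

The preceding results can now be combined. Condition \eqref{U} is no longer a standing assumption.

\begin{theorem}\label{main}
Let $X$ be a Hausdorff locally convex space with a closed generating cone and weakly compact order intervals. Assume that $X$ has no summand of type $I_2$. Then the following statements are equivalent:
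\begin{enumerate}[\rm (i)]
\item $X$ satisfies Ando's criterion;
\item if $p\perp q$, $x\in X_p$, and $x\le q$, then $x\le0$;
\item for all $a,b\ge0$ there is a largest element $[a]b$ of $[0,b]$ which is almost dominated by $a$, and $[a](a+b)=a+[a]b$;
\item for every $e\ge0$ the ideal $X_e$, with its given order, is a JBW-algebra with unit $e$.
\end{enumerate}
The implications {\rm (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Leftrightarrow$ (i)} hold without the assumption on summands.
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii) This is Lemma~\ref{Ulemma}.

(iv) $\Rightarrow$ (iii) Put $e=a+b$ and let $s$ be the range projection of $a$ in $X_e$. Compression by $s$ shows that an element $c\prec a$ satisfies $c\le s-a$ if $c\le b$, and $c\le s$ if $c\le e$. The spectral projections of $a$ for the intervals $[1/n,1]$ show that $s-a\ll a$ and $s\ll a$. Hence $[a]b=s-a$ and $[a](a+b)=s$.

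(iii) $\Rightarrow$ (ii) Choose $t>0$ with $x+tp\ge0$. Then $x+tp\le[tp](tp+q)=tp$.

(ii) $\Rightarrow$ (iv) By Proposition~\ref{I2} every triad has an extendable subtriad. This is the only use of the assumption on summands. In view of Lemma~\ref{support} and Theorem~\ref{jordan} it suffices to show that $p$ is elliptic in $X_e$ whenever $e=p+q$ with $p\perp q$. Define monotone, positively homogeneous, and superadditive maps on $X_e^+$ by
\[
 Pc=\sup_{t>0}S_p(c+tq)\in X_p^+,\quad P'c=\sup_{t>0}S_q(c+tp)\in X_q^+.
\]
Let $\mathcal S$ be the set of all $c\in X_e^+$ with
\begin{equation}\label{CS}
 c\le(1+t^{-1})Pc+(1+t)P'c\quad\text{for all } t>0.
\end{equation}
It is a cone which contains $X_p^+$ and $X_q^+$, and it is closed under sums and under suprema of bounded increasing nets.

Every nonzero $r\in X_e^+$ majorizes a nonzero element of $\mathcal S$. This is clear unless $r$ is singular to $p$ and to $q$. In that case Lemma~\ref{triads}~(iii) and Theorem~\ref{conic} give a triad $(a,b,k)$ which satisfies \eqref{Q}, with $a\prec p$, $b\prec q$, and $k\prec r$. The inequality $Q(1,n)\ge0$ reads $(1-1/n)a\le k+(n-1)b$. Hence $Pk\ge a$, and likewise $P'k\ge b$. The inequality $Q(1,-t)\ge0$ reads $k\le(1+t^{-1})a+(1+t)b$, so that $k\in\mathcal S$. By exhaustion it follows that $\mathcal S=X_e^+$.

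Adding the inequalities \eqref{CS} for $c_1$ and $c_2$ and applying $P$ gives
\[
 P(c_1+c_2)\le(1+t^{-1})(Pc_1+Pc_2),\quad t>0.
\]
Hence $P$ is additive, and so is $P'$. They extend to positive linear projections onto $X_p$ and $X_q$, with $PP'=P'P=0$, $Pe=p$, and $P'e=q$. Now \eqref{CS} states that the map $D_{-t}$ in \eqref{Dt} is positive for $t>0$. Since $D_t=D_{-1}D_{-t}$ and $D_0=P$, the element $p$ is elliptic.
\end{proof}

\begin{corollary}\label{decomp}
Let $X$ satisfy Ando's criterion and let $X^{(2)}$ be the smallest summand which contains all summands of type $I_2$. Then $X=X^{(1)}\oplus X^{(2)}$, where $X_e$ is a JBW-algebra with unit $e$ for every positive $e\in X^{(1)}$.
\end{corollary}

\begin{proof}
The supremum $E$ of the projections onto the summands of type $I_2$ has range $X^{(2)}$. Apply Theorem~\ref{main} to $X^{(1)}=\ker E$.
\end{proof}

The cone of a space with an order unit is called \textit{strictly convex} if each of its nonzero elements is an order unit or spans an extreme ray. Such a cone satisfies \eqref{U}, since nonzero mutually singular elements span different extreme rays. Already in $\dR^3$ it is the cone of a JB-algebra only when its base is an ellipse. Hence the summands of type $I_2$ must be excluded in Theorem~\ref{main}.

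\begin{corollary}\label{irred}
Assume that $X$ has no summands other than $\{0\}$ and $X$. Then $X$ satisfies Ando's criterion if and only if either every $X_e$ is a JBW-algebra with unit $e$, or $X$ has an order unit and a strictly convex cone.
\end{corollary}

\begin{proof}
The sufficiency has been shown. Assume that the criterion holds and that the first alternative fails. By the proof of Theorem~\ref{main} there is a triad $(x,y,z)$ without extendable subtriads. For each subtriad $(x_0,y_0,z_0)$ the summand in Proposition~\ref{I2} is $X$, so no nonzero element is singular to $x_0+y_0$. By Lemma~\ref{triads}~(ii) it follows that $x+y$ is an order unit of $X$. An extreme point $p$ of $[0,x]$ satisfies $p\perp x-p$, so Lemma~\ref{triads}~(i) shows that $p=0$ or $p=x$. By the Kre\u{\i}n--Milman theorem $X_x=\dR x$, and similarly $X_y=\dR y$.

Let $c\ge0$ be neither zero nor an order unit. Then $c$ is singular to $x$ or to $y$, say to $x$. For $0\ne d\prec c$ the element $d+x$ is not singular to $y$, by \eqref{cancel}, so it is an order unit. Another application of \eqref{cancel} gives $c\prec d$. Thus all nonzero elements of $X_c^+$ are order units of $X_c$, which forces $X_c=\dR c$.
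\end{proof}

\begin{remark}
Let $X_e$ be realized as a weakly closed Jordan algebra of selfadjoint operators on a Hilbert space $\sH$, and let $a,b\in X_e^+$. The parallel sums $(na):b$ belong to $X_e$, so $[a]b$ is their limit, that is, the absolutely continuous part of Ando \cite{An}. In the language of \cite{HSS18} one has $[a]b=b^{1/2}(I-\Pi)b^{1/2}$, where $\Pi$ is the orthogonal projection onto $\mul T^{**}$ for the relation
\[
 T=\{\,\{a^{1/2}h,b^{1/2}h\}:\,h\in\sH\,\}.
\]
Whether the identity $[a](a+b)=a+[a]b$ can be omitted from (iii) in Theorem~\ref{main} is not decided here.
\end{remark}

\section{Base norm spaces and compact convex sets}\label{sec9}

A \textit{base norm space} is a Banach space $X$ with a closed generating cone and a positive functional $\tau$ such that
\[
 \|x\|=\inf\{\,\tau(c):\,-c\le x\le c\,\},\quad x\in X.
\]
Its dual is a dual order unit space with unit $\tau$, and $x\ge0$ if and only if $\|x\|=\tau(x)$. For such spaces the local conclusion of Theorem~\ref{main} can be made global. The link is provided by self-polar forms.

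\begin{lemma}\label{polar}
Let $\varphi$ be a faithful positive normal functional on a JBW-algebra $N$. Then the order ideal generated by $\varphi$ is norm dense in $N_*$, and there is a linear order isomorphism of $N$ onto this ideal which maps $1$ to $\varphi$.
\end{lemma}

\begin{proof}
Assume that $\psi(y)\le0$ for all $\psi\in[0,\varphi]$, where $\|y\|<1$. By the Hahn--Banach theorem there are $c_n\ge0$ with $c_n\ge y$ and $\varphi(c_n)\to0$. The function $g(t)=t/(1+t)$ is operator monotone on $(-1,\infty)$, so that $g(y)\le g(c_n)\le1$. Every weak$^*$ cluster point of $g(c_n)$ is positive and annihilated by $\varphi$, hence zero. Thus $y\le0$. So the functionals in $[0,\varphi]$ determine the order of $N$. In particular, their span is dense in $N_*$.

By Haagerup and Hanche-Olsen \cite{HH} there is a symmetric bilinear form $\sigma$ on $N$ such that $\sigma(1,\cdot)=\varphi$, $\sigma(y,z)\ge0$ for $y,z\ge0$, and every $\psi\in[0,\varphi]$ equals $\sigma(z,\cdot)$ for some $z\in[0,1]$. The map $y\mapsto\sigma(y,\cdot)$ is therefore positive and onto the ideal. If $\sigma(y,\cdot)\ge0$, then $\psi(y)\ge0$ for all $\psi\in[0,\varphi]$ by symmetry, so that $y\ge0$.
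\end{proof}

\begin{theorem}\label{kakutani}
Let $X$ be a base norm space without summands of type $I_2$. Then the following statements are equivalent:
\begin{enumerate}[\rm (i)]
\item $X$ is isometrically order isomorphic to the predual of a JBW-algebra;
\item the order intervals of $X$ are weakly compact and $X$ satisfies Ando's criterion.
\end{enumerate}
In {\rm (ii)} it suffices that the intervals are compact in some Hausdorff locally convex topology for which the cone is closed.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $X=M_*$ and $\varphi\in X^+$. The interval $[0,\varphi]$ in $M^*$ is weak$^*$ compact and consists of normal functionals, so it is weakly compact in $X$. Let $r$ be the carrier of $\varphi$ and let $U_r$ denote the compression by $r$. By Lemma~\ref{polar} the ideal $X_\varphi$ is order isomorphic to $U_rM$. Thus (iv) in Theorem~\ref{main} holds.

(ii) $\Rightarrow$ (i) By Theorem~\ref{main} each $X_b$ is a JBW-algebra with unit $b$. The functional $\tau$ is faithful on it. It is also normal, since bounded increasing nets are Cauchy nets in $X$.

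\textit{Step 1.} The norm of $X$ induces on $X_b$ its own base norm. To see this let $\pm x\le b$ and $\pm x\le c$, and work in the algebra $X_e$, where $e=b+c$. Each of the elements $d=b\pm x$ satisfies $0\le d\le e$ and $d\le2b$. With $g(t)=t/(1+t)$ one obtains
\[
 g(nb)\ge g(nd/2)\ge\frac{n}{n+2}\,d\ge d-\frac4n\,b.
\]
Since $g(nb)$ is majorized by $nb$ and by $e$, the element $c_n=g(nb)-b+4b/n$ belongs to $X_b$, and $\pm x\le c_n\le c+4b/n$. This proves the claim.

Hence the dual $M_b$ of the closure $Y_b$ of $X_b$ in $X$ is the order ideal generated by $\tau$ among the functionals on $X_b$, with its order unit norm. By Lemma~\ref{polar} it is a JBW-algebra with unit $\tau$. Its positive normal functionals are the $y\in Y_b$ with $\|y\|=\tau(y)$, that is, the elements of $Y_b\cap X^+$.

\textit{Step 2.} Let $b\le b'$ and let $r\in M_{b'}$ be the carrier of $b$. By Lemma~\ref{polar} the subspace $Y_b$ of $Y_{b'}$ is the predual of $U_rM_{b'}$. So the restriction map $M_{b'}\to M_b$ is $U_r$ followed by a unital order isomorphism, which is a Jordan isomorphism.

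Fix $x\in X^+$. For $b\ge x$ let $s_b\in M_b$ be the carrier of $x$. Since $s_{b'}\le r$, the restriction maps intertwine the compressions $U_{s_b}$, and also the compressions $U_{\tau-s_b}$. The elements of $X^*$ are exactly the bounded families of elements of $M_b$, $b\ge x$, which are compatible with restriction. Hence these compressions define positive projections $P$ and $P'$ on $X^*$. The map $D_t$ acts on $M_b$ as the quadratic representation of $s_b+t(\tau-s_b)$, so it is positive. Thus $q=P'\tau$ is elliptic and $q(x)=0$. Every $c\in[0,\tau]$ with $c(x)=0$ satisfies $c\le q$, because this is true in each $M_b$. By Theorem~\ref{jordan} the space $X^*$ is a JBW-algebra.
\end{proof}

Let $K$ be a compact convex subset of a Hausdorff locally convex space and let $A(K)$ be the space of continuous affine functions on $K$. Then $X=A(K)^*$ is a base norm space whose cone has the base $K$, and its order intervals are weak$^*$ compact. A \textit{split face of type $I_2$} is the intersection of $K$ with a summand of $X$ of type $I_2$. Two faces $F$ and $G$ of $K$, not necessarily closed, are called \textit{independent} if their linear spans in $X$ meet only in zero and
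\[
 K\cap{\rm aff}\,(F\cup G)={\rm conv}\,(F\cup G).
\]

\begin{corollary}\label{convex}
Let $K$ be a compact convex set without split faces of type $I_2$. Then the following statements are equivalent:
\begin{enumerate}[\rm (i)]
\item any two disjoint faces of $K$ are independent;
\item $A(K)^*$ satisfies Ando's criterion;
\item $K$ is affinely isomorphic to the normal state space of a JBW-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $p\perp q$ be nonzero and let $x\in X_p$ with $x\le q$. The faces $K\cap X_p$ and $K\cap X_q$ are disjoint. Their independence gives $q-x\in X_p^++X_q^+$ and $X_p\cap X_q=\{0\}$, so that $x\le0$. Thus \eqref{U} holds.

(ii) $\Rightarrow$ (i) Let $x$ and $y$ lie in the spans of two disjoint faces. Then $x\in X_p$ and $y\in X_q$, where $p$ and $q$ belong to these faces, so that $p\perp q$. If $x+y\ge0$, then \eqref{U} gives $x\ge0$ and $y\ge0$. This implies both conditions for independence.

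(ii) $\Leftrightarrow$ (iii) This is Theorem~\ref{kakutani} for $X=A(K)^*$.
\end{proof}

For a Choquet simplex the algebra in Corollary~\ref{convex} is associative, and one is back at the Lebesgue decomposition of measures. The state space of a unital $C^*$-algebra corresponds to the selfadjoint part of its enveloping von Neumann algebra.

\end{document}
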